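\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newenvironment{thmenum}{\begin{enumerate}[label=\upshape(\arabic*)]}{\end{enumerate}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\title{A dichotomy for testing hereditary classes of posets and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete and Kun proved that every monotone class of posets is easily testable, that is, testable with a number of samples polynomial in $\eps^{-1}$. We study hereditary classes, where this fails: the induced removal lemma has no polynomial bound for almost every poset, and for a poset on six elements.

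Our main result is a dichotomy for all classes of posets, and all classes of graphs, defined by finitely many forbidden induced substructures. It depends on one kind of configuration, which we call a fork. If the class admits no fork, then it is easily testable, and so is each of its finitely defined subclasses. If it admits a fork, then forbidding one more structure gives a class that is not easily testable. This extends the polynomial removal lemmas for classes of bounded VC-dimension to their exact limit.

For a single poset $Q$ the criterion is explicit: all finitely defined classes of induced $Q$-free posets are easily testable if and only if $Q$ has height at most two, or consists of a three-element chain and isolated elements. The positive results also apply to comparability graphs.
\end{abstract}

\textbf{Keywords:} Property testing, induced removal lemma, hereditary class, poset

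\section{Introduction}

A removal lemma says that a large object with few copies of a pattern is close to an object with none. The first example is due to Ruzsa and Szemer\'edi \cite{RS78}. Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} proved the induced version, Alon and Shapira \cite{AS08} extended it to all hereditary classes of graphs, and Alon, Ben-Eliezer and Fischer \cite{ABF} to ordered graphs. Each of these theorems gives a test with a bounded, but enormous, number of samples. A central problem of the area is to decide when polynomially many samples suffice, see the survey of Gishboliner and Shapira \cite{GS25}.

We treat posets and graphs together. A {\it structure} is a finite poset or a finite graph, and the kind is fixed within each statement. For distinct vertices $x,y$ let $\rho(x,y)$ be their relation: $\prec$, $\succ$ or incomparable in a poset, adjacent or not in a graph. Comparable or adjacent vertices are called {\it joined}. Substructures and embeddings are always induced, and {\it $F$-free} means having no induced copy of $F$. A class is {\it finitely defined} if it consists of the structures that are $F$-free for every $F$ in some finite family. A structure on $n$ vertices is {\it $\eps$-far} from a class if it differs on more than $\eps n^2$ pairs from every member on the same vertex set.

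\begin{algorithm}[H]
\caption{Test for a hereditary class $\C$ with $s$ samples}\label{test}
\begin{algorithmic}
\Require{a structure $G$}
\State $S\gets$ the substructure on $s$ vertices chosen independently and uniformly at random
\If{$S\in\C$} Accept $G$
\Else{} Reject $G$
\EndIf
\end{algorithmic}
\end{algorithm}

The class is {\it easily testable} if, with $s$ polynomial in $\eps^{-1}$, this test rejects every $\eps$-far input with probability at least one half. For finitely defined classes this is equivalent to an induced removal lemma with polynomial bounds.

For graphs, even one forbidden induced subgraph usually gives a class that is not easily testable \cite{AS06}. The general positive results come from the VC-dimension. Alon, Fischer and Newman \cite{AFN} proved a polynomial removal lemma for bipartite graphs with a given bipartition. Gishboliner and Shapira \cite{GS17} showed that a finitely defined class of graphs is easily testable if it omits a bipartite, a co-bipartite and a split graph; the case of cographs was proved earlier by Alon and Fox \cite{AF}. These results survive when further patterns are forbidden. They are sensitive to additional structure, however: the bipartite lemma fails if the two sides are linearly ordered \cite{OAI}. For posets, Fekete and Kun \cite{FK} proved that every monotone class is easily testable, and they remarked that even a conjectural borderline between easy and hard properties in general seems out of reach.

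The goal of this paper is to find the borderline for easy testability that survives further restrictions. We determine exactly the finitely defined classes all of whose finitely defined subclasses are easily testable.

A vertex $z\notin X$ {\it splits} the set $X$ if $\rho(z,\cdot)$ is not constant on $X$, and it {\it distinguishes} $x$ and $x'$ if it splits $\{x,x'\}$. A set is {\it flat} if it is an antichain in a poset, or a clique or an independent set in a graph. A {\it bipartite pair} $(X,Y)$ consists of two disjoint flat sets; in a poset we also require all comparabilities between them to go in the same direction. A {\it block} is a bipartite pair $(X,Y)$ such that no vertex outside $X\cup Y$ splits $X$ or $Y$. Containment between pairs is understood side by side.

In a {\it typed} structure every vertex has one of two types: chain or antichain in a poset, clique or independent set in a graph. A {\it blow-up} replaces each vertex by a possibly empty set of its type, called its {\it class}. A {\it template} is a typed structure in which some joined pairs are declared {\it free}. In a poset a free pair must be a covering pair of two vertices of antichain type. An {\it expansion} of the template is a blow-up in which an arbitrary set of joins between the classes of free pairs is deleted. Since only covering relations are deleted, the expansions of a poset template are posets. A template is {\it admissible} for $\C$ if all its expansions belong to $\C$.

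A {\it fork} is a template with exactly two free pairs $a_0b$ and $a_1b$ that has the following property. In the blow-up with classes of size two, the classes $A_0,A_1,B$ of $a_0,a_1,b$ form a bipartite pair $(A_0\cup A_1,B)$ that lies in no block. For example, the poset generated by $b\prec a_0$ and $b\prec a_1\prec z$, with all types antichain, is a fork: $z$ splits $A_0\cup A_1$, but cannot be added to the antichain $B$. A class is {\it wild} if some fork is admissible for it, and {\it tame} otherwise.

\begin{theorem}\label{thm:main} [Dichotomy]
Let $\C$ be a finitely defined class of posets or of graphs.
\begin{thmenum}
\item If $\C$ is tame, then $\C$ and all its finitely defined subclasses are easily testable.
\item If $\C$ is wild, then there are a structure $F$ and $c>0$ such that Algorithm~\ref{test} needs $\eps^{-c\log(1/\eps)}$ samples for the class of $F$-free members of $\C$. This holds even if the input is promised to lie in $\C$.
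\end{thmenum}
\end{theorem}

The theorem of Gishboliner and Shapira is the case of graph classes in which no admissible template has a free pair. A tame class may have unbounded VC-dimension, and its members may contain many arbitrary bipartite graphs in different positions. For one excluded poset we can list the tame cases.

\begin{theorem}\label{thm:one} [Excluding one poset]
For a finite poset $Q$ the following are equivalent.
\begin{thmenum}
\item Every finitely defined class of $Q$-free posets is easily testable.
\item $Q$ has height at most two, or $Q$ is the disjoint union of a three-element chain and a possibly empty antichain.
\end{thmenum}
\end{theorem}

Thus interval orders, semiorders, series-parallel posets, $(3+1)$-free posets and posets of width at most $w$ are easily testable, along with all their finitely defined subclasses. When $Q$ has height at most two, the positive statement can also be obtained by the method of \cite{AFN,GS17}.

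A wild class may itself be easily testable, and we do not decide when this happens. The posets with no chain of four elements form such a class, by Theorem~\ref{thm:one} and \cite{FK}. Typically, though, one forbidden induced poset is already hard.

\begin{proposition}\label{prop:hard} [Hard posets]
The class of $Q$-free posets is not easily testable for almost every labelled poset $Q$. The same holds for the six-element poset obtained by placing one copy of $2+1$ entirely above another, where $2+1$ is a two-element chain together with an isolated element.
\end{proposition}

The proof of Theorem~\ref{thm:main}(1) decomposes a random sample of the input rather than the input itself. We show that a typical accepted sample can be typed so that all its blow-ups stay in the class. In a tame class this forces every sufficiently rich bipartite pair of the sample into an exact block. Once these blocks are filled in, the VC-dimension is bounded. This yields an admissible template of polynomial size, which we transfer back to the input.

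Templates are a variant of the coloured regularity graphs used by Alon and Stav \cite{ASt}. Blocks are special homogeneous pairs in the sense of Chv\'atal and Sbihi \cite{CS}, and for $(3+1)$-free posets they are related to the tangles of \cite{GMR}. The transfer from the sample uses the method of Goldreich, Goldwasser and Ron \cite{GGR}, see also \cite{AVKK}. The lower bounds use Behrend's construction \cite{B46} in the manner of \cite{RS78,A02}.

In Section~\ref{sec:blocks} we describe the structure of tame classes, and in Section~\ref{sec:tame} we prove Theorem~\ref{thm:main}(1). Section~\ref{sec:wild} contains the proofs of Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:hard}. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}, and Section~\ref{sec:comp} treats comparability graphs.

\section{Blocks in tame classes}\label{sec:blocks}

We begin with a procedure that looks for a block around a bipartite pair $(X_0,Y_0)$. As long as $(X_i,Y_i)$ is a bipartite pair, put
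\[
X_{i+1}=X_i\cup\{z\notin X_i\cup Y_i: z\text{ splits }Y_i\},\qquad
Y_{i+1}=Y_i\cup\{z\notin X_i\cup Y_i: z\text{ splits }X_i\}.
\]
These pairs are the {\it iterates} of $(X_0,Y_0)$, and the {\it round} of a vertex is the index of the first iterate containing it. The {\it depth} of $(X_0,Y_0)$ is the least $i$ for which $(X_i,Y_i)$ is not a bipartite pair. If there is no such $i$, the depth is infinite and the iterates stabilize at a block, the block {\it generated} by $(X_0,Y_0)$.

\begin{lemma}\label{lem:depth}
Let $F$ be a substructure of $E$, and let the bipartite pair $(X,Y)$ of $F$ be contained in the bipartite pair $(X',Y')$ of $E$. Then the depth of $(X,Y)$ in $F$ is at least the depth of $(X',Y')$ in $E$. In particular, a bipartite pair lies in a block if and only if its depth is infinite.
\end{lemma}

\begin{proof}
Suppose that $(X_i,Y_i)$ is contained in the bipartite pair $(X'_i,Y'_i)$. A vertex that splits $Y_i$ is not in the flat set $Y'_i$, so it splits $Y'_i$ and lies in $X'_{i+1}$. The same holds with the sides exchanged. The first statement follows by induction, and the second because a block has infinite depth.
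\end{proof}

For the rest of this section and the next, $\C$ is a tame class defined by forbidden structures with at most $h$ vertices, where $h\ge2$. Constants may depend on $h$. A typed structure is {\it safe} if all its blow-ups belong to $\C$. To check safety or admissibility, it is enough to consider blow-ups or expansions with at most $h$ vertices.

Fix a bipartite graph $U$, with sides $X$ and $Y$ of the same size $u$, that has the following properties.
\begin{enumerate}[label=\upshape(U\arabic*)]
\item Every vertex has at least three neighbours and three non-neighbours on the other side. Vertices on the same side have distinct neighbourhoods.
\item Let $W$ be a set of at most $18$ vertices that meets $X$, and colour the vertices of $U$ with $3^{20}$ colours. Then there are disjoint monochromatic sets $B\subseteq X\setminus W$ and $A_0,A_1\subseteq Y\setminus W$ such that $W\cap X$ is complete to $A_1$ and has no edges to $A_0$. Moreover, every bipartite graph with sides $B'$ and $A'_0\cup A'_1$, where these three sets have size at most $h$, has an induced copy with $B',A'_0,A'_1$ inside $B,A_0,A_1$, respectively.
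\end{enumerate}
A large random bipartite graph has these properties with high probability. Indeed, any at most $18$ vertices of $X$ have at least $2^{-19}u$ common neighbours and as many common non-neighbours, so $B,A_0,A_1$ can be chosen of linear size. For every fixed $\eta>0$, all pairs of sets of size at least $\eta u$ on opposite sides have density within $\eta$ of one half. The induced embedding lemma for regular pairs then gives (U2).

A {\it $U$-pair} in a structure is a bipartite pair whose joins across the two sides form a copy of $U$. By (U2) it contains every bipartite graph with at most $h$ vertices on each side. By (U1), any two of its vertices are distinguished by a third.

\begin{lemma}\label{lem:block}
In a safe structure $S$, every $U$-pair lies in a block.
\end{lemma}

\begin{proof}
Suppose that the $U$-pair $(X,Y)$ has finite depth $\ell$. We construct an admissible fork.

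Fix distinct $x,x'\in X$ and distinct $y,y'\in Y$, with $x$ joined to $y$. These four vertices determine the relation inside each side and, in a poset, the direction between the sides. Hence the failure of $(X_\ell,Y_\ell)$ to be a bipartite pair is witnessed by these four vertices and at most two vertices with assigned sides. One vertex assigned to both sides counts as two.

Every vertex of $X_i\setminus X_{i-1}$ distinguishes $y$ from some vertex of $Y_{i-1}$; choose one and call it the parent. Define parents on the other side using $x$. Starting from each of the two witnesses, follow parents until $X\cup Y$ is reached. Let $Z$ be the set of vertices outside $X\cup Y$ in these two sequences. At most two vertices of $Z$ have round one, and the others split neither $X$ nor $Y$.

Let $W$ consist of $x,x',y,y'$ and the last vertices of the two sequences. For every $w\in W\cap Y$, add to $W$ two vertices of $X$ that $w$ distinguishes. Then $|W|\le18$. Colour the vertices of $(X\cup Y)\setminus W$ by their relations to $W$ and to the vertices of $Z$ of round one, and apply (U2). No vertex of $W\cup Z$ splits any of the three resulting sets $A_0,A_1,B$.

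Choose $a_0\in A_0$, $a_1\in A_1$ and $b\in B$, with $b$ joined to $a_0$ and $a_1$. Let $R$ be the substructure on $\{a_0,a_1,b\}\cup W\cup Z$. The vertices $a_0,a_1$ get the type of the flat set $Y$, the vertex $b$ gets the type of $X$, and the others keep their types. Declare $a_0b$ and $a_1b$ free. In a poset these are covering pairs, since a vertex of $W\cup Z$ between $a_j$ and $b$ would force $A_j$ to be completely joined to $B$.

Every expansion of $R$ with at most $h$ vertices embeds in a blow-up of $S$: use (U2) for the classes of $a_0,a_1,b$, and blow up the vertices of $W\cup Z$. So $R$ is admissible.

Suppose that a block of the two-fold blow-up of $R$ has the classes of $a_0,a_1$ on its second side and the class of $b$ on its first. The classes of $W\cap X$ split the second side, so they lie on the first. The classes of $W\cap Y$ then lie on the second. Following the two sequences backwards, every class of $Z$ lies on its assigned side. This contradicts the choice of the witnesses. Thus $R$ is an admissible fork, although $\C$ is tame.
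\end{proof}

Given a family of disjoint blocks in $S$, each with at least one join across, let $S^\circ$ be obtained by joining the two sides of each block completely. In a poset we use the direction of the block. Then $S^\circ$ is again a structure: it arises by keeping one joined pair from every block and blowing these vertices up into flat sets.

\begin{lemma}\label{lem:disjoint}
Every safe structure $S$ has a family of disjoint blocks, each generated by a $U$-pair, such that $S^\circ$ has no $U$-pair.
\end{lemma}

\begin{proof}
Choose a family of disjoint blocks generated by $U$-pairs that maximizes the sum of the squares of their sizes. In each of these blocks, every vertex splits the opposite side.

Suppose that $S^\circ$ has a $U$-pair. No vertex of $S^\circ$ distinguishes two others on the same side of a block, so the $U$-pair meets each such side at most once. Whenever it meets both sides of a block, replace these two vertices by a pair from that block that is joined in $S$. We get a $U$-pair of $S$ with at most two vertices in each block of the family. By Lemma~\ref{lem:block} it generates a block $K=(A,B)$.

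Let $K'=(A',B')$ be a block of the family that meets $K$. Choose a common vertex $v$ of the smallest round in the generation of $K$; renaming sides, assume $v\in A\cap A'$. Then $v$ distinguishes two vertices of $B$ that lie outside $K'$. This follows from (U1) if $v$ has round zero, and from the minimality of its round otherwise. Neither of these two vertices splits $A'$. So every vertex of $A'$ distinguishes them, and hence belongs to $A$. Every vertex of $B'$ splits $A'\subseteq A$, and hence belongs to $B$. Thus $K'$ is contained in $K$. The containment is proper, since the new $U$-pair has at most two vertices in $K'$.

Replacing all blocks that meet $K$ by $K$ increases the sum of squares, a contradiction.
\end{proof}

The next lemma adapts an argument of Gishboliner and Shapira \cite{GS17}.

\begin{lemma}\label{lem:vc}
If a structure has no $U$-pair, then its neighbourhoods, or its up-sets and its down-sets, have VC-dimension bounded by a constant.
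\end{lemma}

\begin{proof}
Take a random bipartite graph $V$ with $v$ vertices on each side, where $v$ is a large constant. Fix $\lfloor v/2u\rfloor$ disjoint ordered $u$-tuples on each side. The probability that no pair of these tuples spans $U$ is $(1-2^{-u^2})^{\lfloor v/2u\rfloor^2}$, and there are at most $v^v$ choices of tuples. So we can fix $V$ such that for every choice some pair spans $U$.

If the VC-dimension is large enough, there are two disjoint vertex sets between which adjacency, or the relation $\prec$, forms a copy of $V$. By Ramsey's theorem each set contains $\lfloor v/2u\rfloor$ disjoint $u$-tuples that are cliques or independent sets, or chains or antichains. Two of these tuples span $U$. In a graph they form a $U$-pair.

In a poset, neither tuple is a chain, because $U$ has an induced matching with two edges, whereas the up-sets and the down-sets along a chain are nested. A comparability in the reverse direction would give a comparability inside a tuple, because $U$ has no isolated vertex. So we again have a $U$-pair.
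\end{proof}

A {\it labelling} of a structure $G$ by a template $R$ is a map $\sigma:G\to R$. An ordered pair $(x,y)$ is {\it wrong} if $\sigma(x)=\sigma(y)$, or if no expansion of $R$ has the relation $\rho(x,y)$ between the classes of $\sigma(x)$ and $\sigma(y)$. The {\it cost} of $\sigma$ is the number of wrong pairs divided by $|G|^2$. If the cost is at most $\eps$, then changing only wrong pairs turns $G$ into an expansion of $R$. So $G$ is not $\eps$-far from $\C$ if $R$ is admissible.

\begin{proposition}\label{prop:structure} [Approximation by small templates]
There is a constant $C$ such that, for $0<\eps<1/2$, every safe structure $S$ with at least $\eps^{-1}$ vertices has a labelling of cost at most $4\eps$ by an admissible template with at most $\eps^{-C}$ vertices.
\end{proposition}

\begin{proof}
Take the blocks given by Lemma~\ref{lem:disjoint}, and write $\rho^\circ$ for the relation in $S^\circ$. Haussler's packing lemma \cite{H} says that a family of subsets of an $n$-element set, with VC-dimension at most $d$ and pairwise symmetric differences at least $\eps n$, has at most $(O(1)/\eps)^d$ members. By Lemma~\ref{lem:vc}, we can therefore partition $S$ into $\eps^{-O(1)}$ parts so that any two vertices in the same part are distinguished in $S^\circ$ by at most $\eps|S|$ vertices.

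Call a block large if it has at least $\eps|S|$ vertices. Remove the sides of the large blocks from the partition and make them parts of their own. Then subdivide all parts into parts of size at most $\eps|S|$. We still have $\eps^{-O(1)}$ parts with the same property.

Choose a uniformly random representative from each part, independently, and let $R$ be the substructure of $S^\circ$ on the representatives. A representative in a block gets the type of its side, and the others keep their types. Two representatives on opposite sides of the same block form a free pair. In a poset this is a covering pair, since the sides of the block are not completely joined in $S$.

Consider an expansion of $R$ with at most $h$ vertices. The vertices whose representatives lie in a given block can be embedded in the $U$-pair generating that block, and the other representatives can be blown up. This embeds the expansion in a blow-up of $S$. So $R$ is admissible.

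Label each vertex $x$ by the representative $x'$ of its part. At most $\eps|S|^2$ ordered pairs lie in a common part, and at most $\eps|S|^2$ lie in a common block that is not large. Pairs on opposite sides of a large block are not wrong. Any other wrong pair satisfies
\[
\rho^\circ(x,y)\ne\rho^\circ(x',y)\qquad\text{or}\qquad \rho^\circ(x',y)\ne\rho^\circ(x',y').
\]
The first holds for at most $\eps|S|^2$ pairs. The second holds for at most $\eps|S|^2$ pairs in expectation, because $x'$ is uniform in the part of $x$ and independent of $y'$. So some choice of representatives has cost at most $4\eps$.
\end{proof}

\section{Testing tame classes}\label{sec:tame}

A member of $\C$ need not have a safe typing. The next lemma shows that a random sample does have one, provided that a polynomially larger sample lies in $\C$. It does not use tameness.

\begin{lemma}\label{lem:typing} [Typing a sample]
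For every $s\ge100$ there is $s'$ with $s\le s'\le s^{O(1)}$ and the following property. Let $G$ have at least $(s')^3$ vertices, and suppose that $s'$ random vertices induce a member of $\C$ with probability at least one half. Then, with probability at least $1/3$, a sample of $s$ random vertices has no repetition and induces a structure with a safe typing.
\end{lemma}

\begin{proof}
Take independent samples $S_0,S_1,\dots,S_{2h}$ of sizes $s_0=s,s_1,\dots,s_{2h}$. Put $T_i=S_0\cup\dots\cup S_i$ and $t_i=s_0+\dots+s_i$. The sizes are defined by
\[
\gamma_i^{-1}=100h\,3^{2h}(2t_{i-1})^{2h+1},\qquad s_i=4^{h+1}\gamma_i^{-2},
\]
and we set $s'=t_{2h}$. For $x\notin T$, a {\it twin of $x$ over $T$} is a vertex $y\notin T$ with $\rho(y,t)=\rho(x,t)$ for all $t\in T$.

\begin{claim*}
With probability at least $1/3$, the whole sample has no repetition and induces a member of $\C$, and the following holds. For every $1\le i\le 2h$, every $x\in S_0$ and every $T\subseteq T_{i-1}\setminus\{x\}$ with $|T|\le2h$, the set $S_i$ contains at least $4^h$ twins of $x$ over $T$.
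\end{claim*}

\begin{proof}
\renewcommand\qedsymbol{$\blacksquare$}
For a given $i$ there are at most $(2t_{i-1})^{2h+1}$ choices for the positions of $x$ and $T$ in the sample. Given $T$, the other vertices of $G$ fall into at most $3^{2h}$ classes of twins. The probability that $x$ lies in a class with fewer than $\gamma_i|G|$ vertices is at most $3^{2h}\gamma_i$. By Chebyshev's inequality, any other class receives fewer than $4^h$ points of $S_i$ with probability at most $\gamma_i$. Summing over all choices and all $i$ gives a failure probability of at most $0.04$. A repetition has probability at most $1/s'\le0.01$. Since $1/2-0.05>1/3$, the claim follows.
\end{proof}

Assume that this event holds. Call a type {\it available} for $x\in S_0$ at level $i$ if, for every $T\subseteq T_{i-1}\setminus\{x\}$ with $|T|\le h$, the set $S_i$ contains $h$ twins of $x$ over $T$ that form a set of this type.

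Some type is available at every level. Otherwise one set $T$ excludes the first type and another set $T'$ excludes the second. But by Ramsey's theorem, the $4^h$ twins of $x$ over $T\cup T'$ contain $h$ vertices forming a set of one of the two types. So we can give $x$ a type that is available at $h$ or more of the $2h$ levels.

Consider a blow-up of $S_0$ with at most $h$ vertices, whose nonempty classes are those of $x_1,\dots,x_p$. Greedily assign distinct levels to these vertices so that the type of each is available at its level. Process them in increasing order of their levels. Replace the current vertex by the required number of its twins from the sample of its level, forming a set of its type. The twins are taken over the set consisting of the previously chosen twins and the unprocessed vertices. This set has at most $h$ elements, all from earlier samples, so the replacement is possible. At the end we have embedded the blow-up in $T_{2h}$, which belongs to $\C$. Hence the typing is safe.
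\end{proof}

We also need to transfer a labelling from a sample to the whole structure. Results of this kind are well known \cite{GGR,AVKK}. We include a proof because we need polynomial dependence on the number of labels and a very small failure probability. Let $\val_R(G)$ be the least cost of a labelling of $G$ by $R$.

\begin{lemma}\label{lem:transfer}
Let $R$ be a template with at most $k$ vertices, and let $0<\eps<1$. Put $m=\lceil\eps^{-1}\rceil$ and $g=\lceil k^2\eps^{-2}\rceil$, and let $s\ge(2mg+1)/\eps$ be a multiple of $m$. The probability that $s$ random vertices of $G$ are distinct and induce a structure $S$ with $\val_R(S)\le\val_R(G)-6\eps$ is at most $(sk)^{mg}e^{-\eps^2s/2}$.
\end{lemma}

\begin{proof}
For labelled vertices $(x,a)$ and $(y,b)$, let $w(x,a;y,b)=1$ if $x=y$ or the pair is wrong with these labels, and let it be $0$ otherwise. This function is symmetric. Denote the sample by $x_1,\dots,x_s$. The cost of a sequence of labels $\sigma_1,\dots,\sigma_s$ is the average of $w(x_i,\sigma_i;x_j,\sigma_j)$ over all $i,j$. Split $\{1,\dots,s\}$ into equal intervals $I_1,\dots,I_m$.

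A {\it guide} is a sequence of $g$ labelled vertices. It assigns to every vertex $v$ of $G$ the label $a$ that minimizes the average of $w(v,a;\cdot)$ over the guide, with ties broken by a fixed rule.

Fix the sample and start with an optimal labelling. For $t=1,\dots,m$, form a guide from $g$ independent uniformly random indices with their current labels, and use it to relabel the vertices with indices in $I_t$. For fixed $v$ and $a$, the average of $w(v,a;\cdot)$ over the guide differs from its average over the currently labelled sample by at most $1/(2\sqrt g)$ in expectation. Thus, against the current labelling, the new label of $v$ is worse than its old label by at most $k/\sqrt g\le\eps$ in expectation. The pairs inside $I_t$ contribute a further error of at most $2/m^2$. So each step increases the expected cost by at most $2\eps/m+2/m^2$. Consequently there are $m$ guides, specified by $mg$ indices and labels, whose labelling has cost at most $4\eps$ above the optimum.

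Now fix one of the at most $(sk)^{mg}$ choices of indices and labels, and condition on the vertices at those indices. This fixes $m$ labellings of $G$. If every vertex of $G$ independently follows a uniformly random one of them, the expected cost is at least $\val_R(G)$. The conditional expected cost on the sample is the same average, except for the pairs of indices that are equal or involve a guide. It is therefore at least $\val_R(G)-(2mg+1)/s\ge\val_R(G)-\eps$.

Changing one of the remaining sample vertices changes the cost by at most $2/s$. By the bounded differences inequality, the cost is at most $\val_R(G)-2\eps$ with probability at most $e^{-\eps^2s/2}$. A union bound completes the proof.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:main}(1))
Subclasses of tame classes are tame, so it suffices to treat $\C$ itself. Let $0<\eps<1/2$, and let $k=\lceil\eps^{-C}\rceil$ with $C$ from Proposition~\ref{prop:structure}. There are $2^{O(k^2)}$ templates with at most $k$ vertices. Choose $s\ge100$, polynomial in $\eps^{-1}$, so that Lemma~\ref{lem:transfer} applies and the sum of its bounds over all these templates is less than $1/3$. Let $s'$ be given by Lemma~\ref{lem:typing}.

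Suppose that Algorithm~\ref{test} with $(s')^4$ samples accepts $G$ with probability at least one half. If $|G|<(s')^3$, then the sample contains every vertex with probability greater than one half, so $G\in\C$.

Otherwise, Lemma~\ref{lem:typing} and Proposition~\ref{prop:structure} apply. With probability at least $1/3$, a sample $S$ of size $s$ has no repetition and satisfies $\val_R(S)\le4\eps$ for some admissible template $R$ with at most $k$ vertices. By the choice of $s$, some such template has $\val_R(G)<10\eps$. Hence $G$ is not $10\eps$-far from $\C$.
\end{proof}

\section{Hard subclasses of wild classes}\label{sec:wild}

Let $F$ be a typed structure with four distinct vertices $p_1,p_2,q_1,q_2$ such that the four pairs $p_iq_j$ are joined and can be declared free. A {\it host} is an expansion of the resulting template in which all classes are nonempty. We call $F$ {\it rigid} if every embedding of $F$ in a host maps each of $p_1,p_2,q_1,q_2$ into its own class.

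\begin{lemma}\label{lem:behrend}
If $F$ is rigid, then there is $c>0$ with the following property. For every sufficiently small $\eps$ there are arbitrarily large hosts that are $\eps$-far from being $F$-free, but in which a sample of at most $\eps^{-c\log(1/\eps)}$ vertices is $F$-free with probability greater than one half.
\end{lemma}

\begin{proof}
Behrend's construction gives a set $D\subseteq\{1,\dots,M\}$ of size $Me^{-O(\sqrt{\log M})}$ in which $d_1+d_2+d_3=3d_4$ only if $d_1=d_2=d_3=d_4$, see \cite{A02}. Let all classes have size $N$, a multiple of $4M$. Distribute the residues modulo $4M$ equally over each of the four special classes.

Keep a join from the class of $p_1$ to that of $q_1$, from $q_1$ to $p_2$, or from $p_2$ to $q_2$, precisely when the residue increases by an element of $D$. Keep a join from the class of $p_1$ to that of $q_2$ precisely when it increases by an element of $\{3d:d\in D\}$. The four-cycles through these classes then have exactly the residues
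\[
(x,\ x+d,\ x+2d,\ x+3d),\qquad x\in\mathbb Z_{4M},\ d\in D.
\]

Choose $x$ and $d$ uniformly, choose random vertices with these residues, and choose a random vertex in every other class. This is a copy of $F$. Any two of the four residues determine $x$ and $d$, so each pair of host vertices lies in the copy with probability at most $4M/(|D|N^2)$. Therefore at least $|D|N^2/(4M)$ pairs must be changed to destroy all copies. The host is thus $\eps$-far from being $F$-free if $\eps<|D|/(4M|F|^2)$. This allows $M\ge\exp(c'\log^2(1/\eps))$ for some $c'>0$.

By rigidity, a random map from $F$ to the host is an embedding with probability at most $4M|D|/(4M)^4<M^{-2}$. A sample of size $s$ thus contains $F$ with probability at most $s^{|F|}M^{-2}$, and the lemma follows.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:main}(2))
Fix an admissible fork with $r$ vertices besides $a_0,a_1,b$. Call the classes of these $r$ vertices the {\it outer} classes, and write $A=A_0\cup A_1$. Consider any expansion with classes of size at least two and with a join between $A$ and $B$. The iterates of $(A,B)$ are unions of classes and are determined by the fork. So $(A,B)$ has the same finite depth $\ell$ in all these expansions.

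Let $F$ be an expansion with $|A_0|=m+1$, $|A_1|=|B|=m$ and outer classes of size two. Choose the joins between $A$ and $B$ at random. For large $m$ we may assume the following.
\begin{enumerate}[label=\upshape(\alph*)]
\item For any two vertices on the same side of $(A,B)$, each of the four possible patterns of joins to them is realized by more than $r+2$ vertices in each class on the other side.
\item The bipartite graph between $A_1$ and $B$ has no nontrivial automorphism preserving its sides.
\end{enumerate}
Give every vertex of $F$ the type of its class. Choose $p_1,p_2\in A_0$ and $q_1,q_2\in B$ with all four pairs joined. Every host is then an expansion of the fork, so it lies in $\C$. By Lemma~\ref{lem:behrend}, it remains to show that $F$ is rigid.

Let $\varphi$ embed $F$ in a host $E$. Write $A_0^E,A_1^E,B^E$ for the three special classes of $E$ as an expansion of the fork, and put $A^E=A_0^E\cup A_1^E$.

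Any two vertices of $A\cup B$ are distinguished by a third vertex of $A\cup B$. In a poset this set also has no three-element chain. Hence each outer class of $E$ contains the image of at most one vertex of $A\cup B$. Delete these at most $r$ exceptional vertices from $F$, obtaining $F'$ with classes $A'_0,A'_1,B'$, and put $A'=A'_0\cup A'_1$.

Suppose that $x,x'\in A'$ are mapped into $A^E$ and $B^E$, respectively. Both of these sets are flat. So each $y\in B'$ has a prescribed relation to $x$ if $\varphi(y)\in A^E$, and a prescribed relation to $x'$ if $\varphi(y)\in B^E$. One of the four patterns is then missing from $B'$, contrary to (a). Thus $A'$ is mapped into one side of $(A^E,B^E)$, and likewise $B'$. These sides are different, since both joins and non-joins occur between $A'$ and $B'$.

\begin{claim*}
Some vertex $z$ of an outer class of $F$ splits $A'$ and is mapped into an outer class of $E$.
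\end{claim*}

\begin{proof}
\renewcommand\qedsymbol{$\blacksquare$}
No outer vertex splits $B'$. If the claim fails, every outer vertex that splits $A'$ is mapped into $A^E\cup B^E$. By flatness it is mapped into the side containing $\varphi(B')$. So the first iterate of $(A',B')$ in $F'$ is mapped into the pair $(A^E,B^E)$, possibly with the sides exchanged. By Lemma~\ref{lem:depth}, the depth of $(A',B')$ in $F'$ is at least $\ell+1$. But this depth is $\ell$.
\end{proof}

The vertex $\varphi(z)$ splits none of $A_0^E,A_1^E,B^E$, while $z$ has one relation to $A'_0$ and a different one to $A'_1$. It follows that $A'_0$ and $A'_1$ are mapped into $A_0^E$ and $A_1^E$ in some order, and that $B'$ is mapped into $B^E$. By (a), every exceptional vertex splits $B'$ or $A'_0$, which no outer vertex of $E$ can do to their images. So there are no exceptional vertices.

The vertices of $A_1^E$ have only $m$ different neighbourhoods in $B^E$, whereas those of $A_0$ have $m+1$ different neighbourhoods in $B$. Hence $\varphi(A_0)\subseteq A_0^E$ and $\varphi(A_1)\subseteq A_1^E$.

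The graph between $A_1^E$ and $B^E$ is a blow-up of the graph between $A_1$ and $B$. In the latter, vertices on the same side have distinct neighbourhoods. So $\varphi$ induces an automorphism of this graph, which is the identity by (b). In particular, every vertex of $B$ is mapped into its own class of the host. Finally, by (a), the vertices of $A_0$ are determined by their joins to $B\setminus\{q_1,q_2\}$. Thus $p_1$ and $p_2$ are mapped into their own classes as well.
\end{proof}

\begin{proof}(of Proposition~\ref{prop:hard})
In both cases we give all elements the antichain type, show rigidity and apply Lemma~\ref{lem:behrend}.

Write the six-element poset as $\{w,p_1,p_2\}$ below $\{q_1,q_2,z\}$, with $w\prec p_2$ and $q_2\prec z$. Every four-element chain of a host passes through the classes of $w,p_2,q_2,z$. So an embedding maps these four elements into their own classes. The image of $p_1$ is incomparable with the images of $w$ and $p_2$, which leaves only the class of $p_1$. The argument for $q_1$ is dual.

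By the theorem of Kleitman and Rothschild \cite{KR}, a uniformly random poset on $\{1,\dots,n\}$ has the following distribution, up to total variation distance $o(1)$. It has three layers $L_1,L_2,L_3$ of sizes $(1/4+o(1))n$, $(1/2+o(1))n$ and $(1/4+o(1))n$. The layer $L_1$ lies entirely below $L_3$, and consecutive layers span independent uniformly random bipartite graphs.

So for almost every $Q$ each element lies in a three-element chain. Moreover, the graph between $L_2$ and $L_3$ has no nontrivial automorphism preserving its sides, and hence no repeated neighbourhoods on either side. We can also choose $p_1,p_2\in L_1$ below $q_1,q_2\in L_2$ so that the elements of $L_1$ have distinct neighbourhoods in $L_2\setminus\{q_1,q_2\}$. An embedding of $Q$ in a host preserves the layers. As in the last paragraph of the previous proof, it maps every element of $L_2\cup L_3$ into its own class, and then also $p_1$ and $p_2$.
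\end{proof}

\section{Excluding one poset}\label{sec:one}

By Theorem~\ref{thm:main}, statement (1) of Theorem~\ref{thm:one} holds if and only if every poset fork has an expansion containing $Q$. This is true when $Q$ has height at most two, since $Q$ then embeds in the classes of one free pair. The following two lemmas settle the other cases.

\begin{lemma}\label{lem:necessary}
Let $Q$ have height at least three. If every poset fork has an expansion containing $Q$, then $Q$ is the disjoint union of a three-element chain and an antichain.
\end{lemma}

\begin{proof}
Let $R_1$ be the fork from the introduction, generated by $b\prec a_0$ and $b\prec a_1\prec z$, with all types antichain. Its expansions have height at most three, so $Q$ has height three.

Let $R_2$ be generated by $a_0\prec b$, $a_1\prec b$ and $a_1\prec z$, where only $z$ has chain type. This is a fork, because the class of $z$ splits $A_0\cup A_1$ and is not flat. In its expansions, the top two elements of every three-element chain lie in the class of $z$.

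Fix a chain $x_1\prec x_2\prec x_3$ in $Q$; no element lies between consecutive members. An embedding in an expansion of $R_2$ shows that no element distinguishes $x_2$ and $x_3$. The dual of $R_2$ shows the same for $x_1$ and $x_2$. As the height is three, every other element of $Q$ is incomparable with the whole chain.

Now embed $Q$ in an expansion of $R_1$. The chain passes through the classes of $b,a_1,z$. Only elements of $A_0$ can be incomparable with both ends of the chain. So the other elements of $Q$ form an antichain.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $Q$ consists of a three-element chain and $k\ge0$ isolated elements, then every poset fork has an expansion containing $Q$.
\end{lemma}

\begin{proof}
Choose an expansion with classes of size at least two in which any two vertices on the same side of $(A_0\cup A_1,B)$ have non-nested neighbourhoods on the other side. Replace each vertex by $k+1$ copies forming a set of its type. We obtain another expansion $E$. Suppose that $E$ is $Q$-free. We show that all iterates of $(A_0\cup A_1,B)$ are bipartite pairs, contrary to the definition of a fork.

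Let $(X,Y)$ be an iterate that is a bipartite pair, with the sides named so that $X$ is below $Y$. It is a union of classes of the fork, and each of its vertices splits the opposite side. No vertex of $X\cup Y$ is incomparable with a whole three-element chain, since its copies and the chain would contain $Q$.

Let $z\notin X\cup Y$ split $X$. Let $X'$ be the set of elements of $X$ comparable with $z$, and put $X''=X\setminus X'$. Both sets are nonempty, and $X'$ lies entirely above or entirely below $z$.

\begin{claim*}
There are $x'\in X'$, $x''\in X''$ and $y\in Y$ such that $y$ is above $x'$ and incomparable with $x''$.
\end{claim*}

\begin{proof}
\renewcommand\qedsymbol{$\blacksquare$}
Suppose not. Let $Y'$ consist of the elements of $Y$ above some element of $X'$, and put $Y''=Y\setminus Y'$. Then $Y'$ is completely joined to $X''$, and $Y''$ has no joins to $X'$.

The lower side of the initial pair lies entirely in $X'$ or entirely in $X''$. Indeed, two of its vertices distinguished by $z$ are not copies of each other, so they have non-nested neighbourhoods. Its upper side then lies in $Y'$ or in $Y''$, respectively, because each of its vertices splits the lower side. No vertex of $X''\cup Y''$ splits $X'$ or $Y'$, and no vertex of $X'\cup Y'$ splits $X''$ or $Y''$. So all iterates up to $(X,Y)$ stay in $(X',Y')$, or all stay in $(X'',Y'')$. This is a contradiction.
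\end{proof}

If $z$ were below $X'$, then $x''$ would be incomparable with the chain $z\prec x'\prec y$ given by the claim. So $z$ is above $X'$.

If $y\prec z$ for some $y\in Y$, choose $x\in X$ below $y$. Every element of $X''$ is incomparable with the chain $x\prec y\prec z$. So $z$ is above no element of $Y$.

Suppose that $z\prec w$, where $w$ belongs to $Y$ or is another vertex outside $X\cup Y$ that splits $X$. Choose $x\in X'$, and choose $y\in Y$ incomparable with $x$. Then $y$ is above neither $z$ nor $w$. It is not below either of them, by the preceding paragraph and the flatness of $Y$. So $y$ is incomparable with the chain $x\prec z\prec w$, which is impossible.

Thus the vertices added to $Y$ in the next round form an antichain together with $Y$, and each of them is above part of $X$. Dually, the vertices added to $X$ form an antichain together with $X$, and each is below part of $Y$. No vertex is added to both sides, since a vertex incomparable with all of $Y$ does not split $Y$. Finally, a new upper vertex is not below a new lower vertex, because the latter is incomparable with all of $X$. So the next iterate is a bipartite pair.
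\end{proof}

\begin{proof}(of Theorem~\ref{thm:one})
Combine Theorem~\ref{thm:main} with Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} and the observation preceding them.
\end{proof}

\section{Comparability graphs}\label{sec:comp}

The class of comparability graphs is not easily testable \cite{AF}. As in the monotone case \cite{FK}, the positive results for posets carry over when the input is promised to be a comparability graph. The test does not need to know an underlying poset.

\begin{corollary}\label{cor:comp} [Hereditary classes of comparability graphs]
Let $\C$ be a finitely defined class of graphs that omits some bipartite graph, or some graph consisting of a triangle and isolated vertices. Then Algorithm~\ref{test} with $\eps^{-O(1)}$ samples rejects, with probability at least one half, every comparability graph that is $\eps$-far from the comparability graphs in $\C$.
\end{corollary}

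\begin{proof}
Let $\mathcal P$ be the class of posets whose comparability graph lies in $\C$. It is defined by forbidding the finitely many transitive orientations of the forbidden graphs. It omits a poset listed in Theorem~\ref{thm:one}(2), so it is easily testable.

Let the input $G$ be the comparability graph of a poset $P$. Changing the relation of one pair of $P$ changes at most one pair of $G$, so $P$ is $\eps$-far from $\mathcal P$. A sample of $P$ lies in $\mathcal P$ exactly when the same sample of $G$ lies in $\C$.
\end{proof}

\end{document}
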